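\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title[Forward Brownian motion]{Forward Brownian motion: a characterization and the exact minimum range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A forward Brownian motion, in the sense of Burdzy and Scheutzow, is a process on the real line that is Brownian when run forward from each of a sequence of random times tending to $-\infty$. We characterize these processes by the divergence of a series of reciprocal likelihood ratios. We then extend the Burdzy--Scheutzow theorem on their minimum range from parabolas to arbitrary space-time regions, and sharpen it to an exact integral test. We also show that independent Brownian pieces of bounded length need not concatenate to a two-sided Brownian motion, whatever random origin is chosen, and we find the sharp bound on the fluctuations of the lengths that rules this out.
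\end{abstract}

\maketitle

\section{Introduction}

A continuous process $\{X_t,\,t\in\R\}$ is a \emph{forward Brownian motion} (FBM) if there are random times $S_n\to-\infty$ such that each $\{X_{S_n+t}-X_{S_n},\,t\ge0\}$ is a standard Brownian motion. The notion is due to Burdzy and Scheutzow \cite{BS}, who showed that such a process can look far from Brownian in the backward direction. They asked for a characterization of all FBM's.

We give one. Move the origin of time by an independent uniform random variable, and let $L_n$ be the likelihood ratio, with respect to Wiener measure, of the increments after time $-n$. Then $X$ is FBM if and only if these ratios exist and
\[
\sum_n 1/L_n=\infty\quad\text{a.s.}
\]
This criterion leads to stronger forms of three theorems of \cite{BS}.

How narrow a region can hold the backward path of an FBM? Theorem 4.3 of \cite{BS} treats the regions $c_1\sqrt{|t|}\le x\le c_2\sqrt{|t|}$. It locates the threshold, up to an error $o(\sqrt{|t|})$, at $\lambda_0(c_1,c_2)=1$, where $\lambda_0$ is an Ornstein--Uhlenbeck eigenvalue. Problem 7.8 there asks about other shapes. We answer it for every closed region, up to an arbitrarily thin neighborhood: what matters is whether Brownian motion has infinite mean exit time. When $c_1$ and $c_2$ are functions of bounded variation, we obtain an integral test with no error term at all. For instance, an FBM with
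\[
X_t\ge\sqrt{|t|}\,\bigl(1+a/\log|t|\bigr)\quad\text{for all sufficiently negative }t
\]
exists if and only if $a\le 1+\sqrt e\int_1^\infty e^{-x^2/2}dx\approx1.6557$.

When is a concatenation of independent stopped Brownian pieces a two-sided Brownian motion? By \cite[Thm.~5.1]{BS}, it is if the pieces are i.i.d.\ with finite mean length. By \cite[Thm.~5.3]{BS}, a uniform bound on a moment of the lengths is not enough when their laws may differ. The case of bounded lengths is Problem 7.7 there. We show that even lengths in $[2-\eps,2+\eps]$, produced by just two stopping rules, are not enough. Tolerances $\eps_k$ suffice exactly when $\sum\eps_k^2<\infty$.

Finally, \cite[Thm.~6.1]{BS} exhibits a process that is FBM in both directions of time without being two-sided Brownian motion. We show that such a process can have independent halves, but cannot be a concatenation of independent stopped pieces. This settles Problems 7.1--7.3 of \cite{BS}.

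Random shifts of Brownian motion are also the subject of Last, M\"orters and Thorisson \cite{LMT} and of Pitman and Tang \cite{PT}. The latter paper records the case of non-identically distributed pieces as open, and we know of no later progress on the questions above. Our characterization combines two classical tools: the filling scheme \cite{CO,Rost}, in a form close to shift-coupling \cite{Th}, and Kac's return time argument \cite{Kac}. The small-time counterpart of the range problem is the theory of slow points \cite{Perkins,BB}.

Section \ref{sec:def} fixes the terminology and Section \ref{sec:char} proves the characterization. Sections \ref{sec:range}, \ref{sec:2BM} and \ref{sec:halves} take up the three topics above and can be read independently of each other. Section \ref{sec:open} contains some remaining questions.

\section{Definitions and basic facts}\label{sec:def}

\subsection{Definitions}
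All processes indexed by $\R$ are continuous. Random times may be defined on an extension of the probability space, like the shift in the proof of \cite[Thm.~5.1]{BS}.

Let $\Omega$ be the space of continuous $w:\R\to\R$ with $w(0)=0$. For any path put $\theta_tw=w(t+\cdot)-w(t)$, and let $\pi_tw$ be the restriction of $\theta_tw$ to $[0,\infty)$. The $\sigma$-fields $\cG_n=\sigma(\pi_{-n})$, $n\ge0$, increase and generate the Borel $\sigma$-field of $\Omega$. We write $W$ and $W^+$ for two-sided and one-sided Wiener measure. The map $\theta_1$ is ergodic for $W$, and $\pi_1$ is ergodic for $W^+$. The next two definitions come from \cite{BS}.

\begin{defi}
A process $X$ is FBM if there are random times $S_n$, $n\le0$, such that $S_n\to-\infty$ a.s.\ as $n\to-\infty$ and each $\pi_{S_n}X$ has law $W^+$. It is a \emph{backward Brownian motion} (BBM) if $\{X_{-t}\}$ is FBM. It is a \emph{two-sided Brownian motion} (2BM) if $\theta_SX$ has law $W$ for some random time $S$.
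\end{defi}

None of these properties is affected by a random translation of the path in space-time. Every 2BM is both FBM and BBM.

\begin{defi}\label{def:dec}
For $k\in\Z$, let $B^k$ be a Brownian motion in some filtration and let $T_k$ be a finite stopping time of that filtration. Suppose that the pieces $(T_k,B^k|_{[0,T_k]})$ are independent and that $\sum_{k<0}T_k=\sum_{k>0}T_k=\infty$ a.s. Put $S_0=0$ and $S_{k+1}=S_k+T_k$, and define $X$ by $X_0=0$ and $X_{S_k+t}-X_{S_k}=B^k_t$ for $0\le t\le T_k$. This process and its random translates are called \emph{decomposable}.
\end{defi}

By the strong Markov property each $\pi_{S_k}X$ has law $W^+$, so decomposable processes are FBM's.

\begin{defi}
The \emph{smoothed law} of a process $X$ is the probability measure
\[
\mu_X(A)=\int_0^1\P(\theta_uX\in A)\,du
\]
on $\Omega$. A Borel set $A\subset\Omega$ is \emph{thin} if $A\subset\bigcap_{n\ge n_0}A_n$ for some $n_0$ and some $A_n\in\cG_n$ with $\sum_nW(A_n)<\infty$.
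\end{defi}

In particular, a $W$-null set that belongs to some $\cG_n$ is thin.

\subsection{Basic facts}
\begin{remark}\label{rem:th}
\emph{A process $X$ is 2BM if and only if $\mu_X\ll W$.} If $\theta_SX$ has law $W$ and $W(A)=0$, then $\{t:\theta_tX\in A\}$ is a.s.\ Lebesgue-null by Fubini's theorem, so $\mu_X(A)=0$. The converse is a case of Thorisson's theorem \cite{Th}: if two laws on $\Omega$ agree on the sets invariant under all $\theta_t$, then a random shift turns one into the other. Invariant sets have $W$-measure $0$ or $1$, so $\mu_X\ll W$ implies that the law of $\theta_0X$ agrees with $W$ on them.
\end{remark}

\begin{remark}\label{rem:approx}
Let $\mu$ be a probability measure and $f$ a continuous function. An inequality $\mu(A)\le f(W(A))$ that holds on a generating algebra holds for all Borel sets $A$, by approximation with respect to $\mu+W$.
\end{remark}

\section{A characterization of FBM}\label{sec:char}

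The definition of FBM asks for the existence of random times. The following criterion involves only the law of the process.

\begin{theorem}\label{thm:char}
For a probability measure $\mu$ on $\Omega$, the following are equivalent.
\begin{itemize}
\item[(a)] $\mu(A)=0$ for every thin set $A$.
\item[(b)] On each $\cG_n$, $\mu$ has a density $L_n$ with respect to $W$, and $\sum_{n}1/L_n=\infty$, $\mu$-a.s.
\end{itemize}
A process whose law satisfies these conditions is FBM. An arbitrary process $X$ is FBM if and only if $\mu_X$ satisfies them.
\end{theorem}

\begin{proof}
\emph{Step 1: (a) and (b) are equivalent.} Assume (a). The densities exist because null sets in $\cG_n$ are thin. Fix $C<\infty$ and let $A_n=\{\sum_{k\le n}1/L_k\le C\}$, where $1/0=\infty$. Since $L_n>0$ on $A_n$,
\[
\sum_nW(A_n)=\int\sum_n\frac{1_{A_n}}{L_n}\,d\mu\le C .
\]
So $\{\sum_n1/L_n\le C\}$ is thin for every $C$, and (b) follows.

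Assume (b), and let $A\subset\bigcap_{n\ge n_0}A_n$ be thin. Then
\[
\int_A\sum_{n\ge n_0}\frac1{L_n}\,d\mu\le\sum_{n\ge n_0}W(A_n)<\infty .
\]
Each $L_n$ is positive $\mu$-a.s., so the integrand is infinite $\mu$-a.s. Hence $\mu(A)=0$.

\smallskip
\emph{Step 2: if $X$ is FBM then $\mu_X$ satisfies (a).} Let $A$ and $A_n$ be as in the last paragraph, let $m\ge n_0$, and suppose that $\pi_SX$ has law $W^+$. On $\{S\le-m\}$,
\[
\int_0^11_A(\theta_uX)\,du\le\int_m^\infty1_{A_{\lfloor r\rfloor}}(\theta_{S+r}X)\,dr .
\]
The event $\{\theta_{S+r}X\in A_{\lfloor r\rfloor}\}$ involves only increments after time $S$, and has probability $W(A_{\lfloor r\rfloor})$. Therefore
\[
\mu_X(A)\le\P(S>-m)+\sum_{n\ge m}W(A_n).
\]
Take $S=S_k$, let $k\to-\infty$, and then let $m\to\infty$.

\smallskip
\emph{Step 3: construction of the random times.} Let $Y$ have a law $\mu$ satisfying (a), and fix $m\ge0$. We will find a random integer $N\ge m$ such that $\pi_{-N}Y$ has law $W^+$. This shows that $Y$ is FBM. Applied to $Y=\theta_UX$, with $U$ independent of $X$ and uniform on $[0,1]$, it also completes the proof of the last assertion.

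We run a filling scheme. Write $\pi_{-n}\mu$ for the image of $\mu$ under $\pi_{-n}$. Start with $\mu_m=\mu$ and $\nu_m=W^+$, and for $n\ge m$ put
\[
\rho_n=(\pi_{-n}\mu_n)\wedge\nu_n,\qquad \nu_{n+1}=\nu_n-\rho_n,\qquad
\mu_{n+1}=\Bigl(1-\frac{d\rho_n}{d(\pi_{-n}\mu_n)}\circ\pi_{-n}\Bigr)\mu_n .
\]
Then $\pi_{-n}\mu_{n+1}=\pi_{-n}\mu_n-\rho_n$ is singular with respect to $\nu_{n+1}$. The decreasing limits $\mu_\infty$ and $\nu_\infty$ have equal total mass, and $\pi_{-n}\mu_\infty\perp\nu_\infty$ for all $n\ge m$.

Suppose that this mass is positive. Then $G=\{d\nu_\infty/dW^+>0\}$ has $W^+(G)>0$. Let $J(w)=\{j\in\Z:\pi_jw\in G\}$. Since $\pi_{-n}\mu_\infty\ll W^+$, singularity gives $\mu_\infty(-n\in J)=0$ for $n\ge m$. Thus $J$ is either empty or has a least element, $\mu_\infty$-a.e.

We claim that both possibilities are $\mu$-null. The set $\{J\cap[0,\infty)=\emptyset\}$ belongs to $\cG_0$ and is $W$-null by ergodicity, so it is thin. For $j\in\Z$ and $n\ge|j|$, the set $\{\min J=j\}$ is contained in
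\[
A_n=\{\min(J\cap[-n,\infty))=j\}\in\cG_n .
\]
By stationarity $W(A_n)=W(\min(J\cap[0,\infty))=n+j)$, so $\sum_nW(A_n)\le1$. Hence $\{\min J=j\}$ is thin too. The claim follows from (a), and it forces $\mu_\infty=0$, a contradiction.

So $\mu=\sum_{n\ge m}(\mu_n-\mu_{n+1})$ and $W^+=\sum_{n\ge m}\rho_n$. Choose $N$ with
\[
\P(N=n\mid Y)=\frac{d(\mu_n-\mu_{n+1})}{d\mu}(Y).
\]
The law of $\pi_{-N}Y$ is $\sum_n\rho_n=W^+$.
\end{proof}

\begin{example}
Let $\{1+X_{-t},\,t\ge0\}$ be a three-dimensional Bessel process starting from $1$, and let $\pi_0X$ be an independent Brownian motion. The law of $X$ has $L_n=1+X_{-n}=o(n)$ a.s., so $X$ is FBM. Compare \cite[Example 2.8]{BS}.
\end{example}

\begin{remark}
(i) By (a), a process whose law is absolutely continuous with respect to the law of an FBM is again FBM.

(ii) The times $S_n$ can always be chosen monotone, which answers a question in \cite[Remark 2.3]{BS}. Given $S_n$, apply Step 3 with $m=2$ to the smoothed law of $\theta_{S_n}X$ to obtain $S_{n-1}\le S_n-1$.
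\end{remark}

\section{Minimum asymptotic range}\label{sec:range}

We say that $X$ \emph{ends in} a set $F\subset\R^2$ if $(t,X_{-t})\in F$ for all sufficiently large $t$. We first consider arbitrary sets, and then regions close to parabolas, where the answer is explicit. The open $r$-neighborhood of $F$ is denoted $F^r$, and $F_r$ is the set of points at distance greater than $r$ from the complement of $F$.

\subsection{Arbitrary shapes}
For an open set $D\subset\R^2$ and a Brownian motion $B$, let
\[
p_D(z,t)=\P\bigl(z+(s,B_s)\in D\ \ \forall s\in[0,t]\bigr).
\]
Call $D$ \emph{wide} if it is nonempty and $\sum_np_D(z,n)=\infty$ for every $z\in D$. Equivalently, space-time Brownian motion has infinite mean exit time from $D$, wherever in $D$ it starts.

\begin{theorem}\label{thm:shape}
{\rm(i)} If $D$ is wide, then some FBM ends in $D$ a.s.

{\rm(ii)} If some FBM ends in a closed set $F$ with positive probability, then $F^\eps$ contains a wide set for every $\eps>0$.
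\end{theorem}

In particular, the backward graph of an FBM can remain within a bounded distance of $F$ if and only if some $F^r$ contains a wide set.

\begin{proof}
(i) We build a martingale $L_n$ that vanishes when the path leaves $D$ and has $\sum1/L_n=\infty$. Fix $z_0\in D$ and put $Z_t=z_0+(t,w(-t))$. Let $\chi_n$ be the indicator of $\{Z_t\in D\ \forall t\in[n,n+1]\}$, and let $v_k(z)=\sum_{i=0}^kp_D(z,i)$. On $D$ we have $v_0=1$, $v_k>1$ for $k\ge1$, and $v_k\uparrow\infty$. By the Markov property,
\begin{equation}\label{eq:markov}
\E_W[\chi_nv_{k-1}(Z_{n+1})\mid\cG_n]=v_k(Z_n)-1\quad\text{on }\{Z_n\in D\}.
\end{equation}

Put $L_0=1$ and proceed in consecutive blocks, the first starting at time $0$. If a block starts at time $\sigma$, its length is the least $k\ge1$ with $v_k(Z_\sigma)\ge1+L_\sigma$. For $n=\sigma+i$ with $0\le i<k$, set
\[
L_{n+1}=L_n\,\frac{\chi_n\,v_{k-i-1}(Z_{n+1})}{v_{k-i}(Z_n)-1}.
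\]
Once $L$ vanishes, we keep it equal to $0$. By \eqref{eq:markov}, $L$ is a nonnegative $(\cG_n)$-martingale under $W$. Kolmogorov's extension theorem, applied to $\pi_0w$ and the increments of $w$ on the intervals $[-n-1,-n]$, gives a probability measure $\mu$ with density $L_n$ on each $\cG_n$.

Under $\mu$, a.s.\ all $L_n$ are positive, so $Z_t\in D$ for all $t\ge0$. Within a block, the numbers $R_i=v_{k-i}(Z_{\sigma+i})/L_{\sigma+i}$ satisfy $R_{i+1}=R_i-1/L_{\sigma+i}$ and $R_k=1/L_{\sigma+k}$. Hence
\[
\sum_{i=1}^k\frac1{L_{\sigma+i}}=R_1=\frac{v_k(Z_\sigma)-1}{L_\sigma}\ge1 .
\]
There are infinitely many blocks, so $\mu$ is the law of an FBM by Theorem \ref{thm:char}. A deterministic translate of this FBM ends in $D$.

(ii) Choose $s$ such that $E=\{(t,X_{-t})\in F\ \forall t\ge s\}$ has positive probability. Let $H\subset F$ be the union, over $t\ge s$, of the supports of the laws of $(t,X_{-t})$ given $E$. By continuity, a.s.\ on $E$ we have $(t,X_{-t})\in\overline H$ for all $t\ge s$. We show that $D=H^\eps$ is wide.

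Fix $z\in D$ and let $A=\{w:z+(r,w(-r))\in D\ \forall r\ge0\}$. For some $t\ge s$, the event $E\cap\{|z-(t,X_{-t})|<\eps\}$ has positive probability. On this event $|z-(t+u,X_{-t-u})|<\eps$ for all small $u\ge0$, and then $\theta_{-t-u}X\in A$. So the smoothed law of the FBM $\theta_{-t-1}X$ charges $A$. By Theorem \ref{thm:char}, $A$ is not thin. Therefore $\sum_np_D(z,n)=\infty$.
\end{proof}

\subsection{An integral test}

\begin{remark}\label{rem:OU}
We recall some standard spectral facts. The process $Y_s=e^{-s/2}B(e^s)$ is a stationary Ornstein--Uhlenbeck process with generator $\frac12(f''-xf')$ and standard normal invariant law $m(dx)=\phi(x)dx$. For an interval $I=(c_1,c_2)$, possibly unbounded, let $P_I$ be the time-one transition operator of $Y$ killed on leaving $I$. It is self-adjoint on $L^2(\R,m)$. Its norm $e^{-\lambda_0(I)}$ is a simple isolated eigenvalue, with a unit eigenfunction $\psi_I$ that is positive on $I$ and zero elsewhere. The function $\lambda_0$ is continuous, and strictly decreases as $I$ grows \cite[p.~371]{Perkins}.

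As functions of the finite endpoints, $\lambda_0(I)$ is smooth and $\psi_I\in L^2(m)$ is locally Lipschitz. This follows from analytic perturbation theory after a change of variable that fixes the interval \cite[Ch.~VII]{Kato}. The derivatives are given by Hadamard's formula
\begin{equation}\label{eq:had}
\partial\lambda_0/\partial c_i=(-1)^{i-1}\tfrac12\,\psi_I'(c_i)^2\phi(c_i).
\end{equation}
The Hermite polynomials $x^2-1$ and $x^3-3x$ show that $\lambda_0(1,\infty)=\lambda_0(-1,1)=1$ and $\lambda_0(0,\sqrt3)=3/2$.
\end{remark}

From now on $c_1<c_2$ are functions on $[1,\infty)$ with limits $\gamma_1<\gamma_2$ at infinity. Each is continuous and of bounded variation, except that one of them may be identically infinite. Put
\begin{gather*}
\cR=\{(t,x):t\ge1,\ c_1(t)\sqrt t\le x\le c_2(t)\sqrt t\},\\
q(t)=\exp\Bigl(-\int_1^t\lambda_0(c_1(s),c_2(s))\,\frac{ds}s\Bigr).
\end{gather*}

\begin{theorem}\label{thm:test}
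{\rm(i)} If $\int_1^\infty q(t)\,dt<\infty$, then every FBM ends in $\cR$ with probability $0$.

{\rm(ii)} If $\int_1^\infty q(t)\,dt=\infty$, then some decomposable FBM ends in $\cR$ with probability $1$.
\end{theorem}

For constant $c_1,c_2$ we have $q(t)=t^{-\lambda_0}$, and we recover the asymptotic parts (i) and (ii) of \cite[Thm.~4.3]{BS}. Even here the result is stronger: when $\lambda_0=1$ the path ends in the critical region itself, and not only within $o(\sqrt t)$ of it.

\begin{example}
By \eqref{eq:had} with $\psi_I$ proportional to $|x^2-1|$,
\[
\lambda_0(1+\delta,\infty)=1+\frac{\delta}{a_+}+O(\delta^2),\qquad
\lambda_0(-1+\delta,1-\delta)=1+\frac{\delta}{a_-}+O(\delta^2),
\]
where
\begin{align*}
a_+&=\frac{\sqrt e}2\int_1^\infty(x^2-1)^2e^{-x^2/2}dx=1+\sqrt e\int_1^\infty e^{-x^2/2}dx\approx1.6557,\\
a_-&=\frac{\sqrt e}2\int_0^1(x^2-1)^2e^{-x^2/2}dx=\sqrt e\int_0^1e^{-x^2/2}dx-1\approx0.4107 .
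\end{align*}
If $\delta=a/\log t$ for large $t$, then $q(t)$ is comparable to $t^{-1}(\log t)^{-a/a_\pm}$. So an FBM can satisfy $X_{-t}\ge\sqrt t\,(1+a/\log t)$ for all large $t$ if and only if $a\le a_+$. It can satisfy $|X_{-t}|\le\sqrt t\,(1-a/\log t)$ for all large $t$ if and only if $a\le a_-$.
\end{example}

The proof needs a survival estimate. Estimates of this kind go back to Breiman \cite{Br}; see also \cite{Uch}. We prove the form that we use.

\begin{lemma}\label{lem:surv}
Let $D$ be open and let $r>0$.

{\rm(i)} If $D\subset\cR^r$, then $p_D(0,t)\le Cq(t)$ for some $C$ and all $t\ge1$.

{\rm(ii)} Suppose that $D$ contains $\cR_r$ and the curve $\{(s,y\sqrt s):s\ge0\}$, where $\gamma_1<y<\gamma_2$. For each $\eta>0$ there is $c>0$ such that, for all large $t$,
\[
\P\bigl((s,B_s)\in D\ \forall s\le t,\ |B_t/\sqrt t-y|<\eta\bigr)\ge c\,q(t).
\]
\end{lemma}

\begin{proof}
Let $\delta_k$ be $e^{-k/3}$ plus the sum of the variations of the finite $c_i$ on $[e^{k-1},e^{k+2}]$. Then $\sum\delta_k<\infty$. Put $I_k^\pm=(c_1(e^k)\mp\delta_k,\ c_2(e^k)\pm\delta_k)$. For large $k$ and $t\in[e^k,e^{k+1}]$, the margin $e^{-k/3}\sqrt t$ is much larger than $r$, so
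\[
x/\sqrt t\in I_k^-\ \Rightarrow\ (t,x)\in\cR_r,\qquad
(t,x)\in\cR^r\ \Rightarrow\ x/\sqrt t\in I_k^+ .
\]
Since $\lambda_0$ is locally Lipschitz, for any fixed large $j$ we have
\begin{equation}\label{eq:prod}
\exp\Bigl(-\sum_{k=j}^{n-1}\lambda_0(I_k^\pm)\Bigr)\asymp q(t),\qquad n>j,\quad e^n\le t\le e^{n+2}.
\end{equation}
Part (i) follows, because $p_D(0,e^n)\le\langle1,P_{I_j^+}\cdots P_{I_{n-1}^+}1\rangle$ and this is at most the product of the operator norms.

For (ii), write $\psi_k=\psi_{I_k^-}$ and $\psi=\psi_{(\gamma_1,\gamma_2)}$. By Remark \ref{rem:OU}, $\psi_k\to\psi$ and $\sum\|\psi_{k+1}-\psi_k\|<\infty$. The operator $Q_k=e^{\lambda_0(I_k^-)}P_{I_k^-}$ is a contraction that fixes $\psi_k$, and
\[
Q_j\cdots Q_{n-1}\psi_n-\psi_j=\sum_{k=j}^{n-1}Q_j\cdots Q_k(\psi_{k+1}-\psi_k).
\]
So if $j$ is large, $\|Q_j\cdots Q_{n-1}\psi-\psi\|\le1/4$ for all $n>j$. Choose a compact interval $J\subset(\gamma_1,\gamma_2)$, with $y$ in its interior, such that $f=\psi1_J$ satisfies $\|f-\psi\|\le1/4$. Then $\langle f,Q_j\cdots Q_{n-1}f\rangle\ge1/4$. As $f$ is bounded, \eqref{eq:prod} gives
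\begin{equation}\label{eq:lower}
\langle1_J,P_{I_j^-}\cdots P_{I_{n-1}^-}1_J\rangle\ge c\,q(t),\qquad e^{n+1}\le t\le e^{n+2}.
\end{equation}

It remains to attach the two ends of the path. Take an open interval $J'\supset J$ with compact closure in $(\gamma_1,\gamma_2)$, and take $j$ so large that $J'\subset I_k^-$ for $k\ge j-1$. By the support theorem, with positive probability the graph of $B$ stays in $D$ until time $e^{j-1}$ and $Y_{j-1}\in J$. The transition density of $Y$ killed outside $J'$ is bounded below on $J\times J$ for times in $[1,2]$. Use this bound on $[j-1,j]$ and on $[n,\log t]$, and use \eqref{eq:lower} on $[j,n]$. The Markov property yields (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
(i) For any $z$ we have $\cR^1-z\subset\cR^{1+|z|}$, so $\sum_np_{\cR^1}(z,n)<\infty$ by Lemma \ref{lem:surv}(i). Thus $\cR^1$ contains no wide set, and Theorem \ref{thm:shape}(ii) applies.

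(ii) As in \cite{BS}, we steer the endpoints of the pieces into a narrow part of the region.

\emph{Step 1: the target set.} Divergence of the integral implies $\lambda_0(\gamma_1,\gamma_2)\le1$. We claim that for some $y$, both $y$ and $\sqrt2\,y$ lie in $(\gamma_1,\gamma_2)$. If $\gamma_1<0<\gamma_2$, take $y=0$. If $\gamma_1\ge0$, then $\gamma_1\le1$ and $\gamma_2>\sqrt3$ by Remark \ref{rem:OU}, and $y=1.1$ works. The case $\gamma_2\le0$ is symmetric. Let
\[
V=\{(t,x):t\ge t_0,\ |x-y\sqrt t|\le2\eta\sqrt t\}.
\]
Since $1\le(\sqrt t+\sqrt s)/\sqrt{t+s}\le\sqrt2$, we can fix $\eta>0$ small and $t_0$ large so that $z+(s,y\sqrt s)$ lies in the interior of $\cR$ for all $z\in V$ and $s\ge0$. For nonempty compact $K\subset V$, the set
\[
D_K=\{z:K+z\subset\operatorname{int}\cR\}
\]
is then open and contains the curve $\{(s,y\sqrt s)\}$. Also $\cR_r\subset D_K\subset\cR^r$ for large $r$. So both parts of Lemma \ref{lem:surv} apply to $D_K$.

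\emph{Step 2: finding one piece.} For a Brownian motion $B$, let
\[
\Gamma_n=\{(s,B_{n-s}-B_n)\in D_K\ \ \forall s\in[0,n]\}.
\]
We claim that, a.s., there are infinitely many integers $n$ such that
\begin{equation}\label{eq:good}
\Gamma_n\text{ occurs and }|B_n/\sqrt n+y|<\eta .
\end{equation}
Put $\Gamma_n'=\Gamma_n\cap\{|B_n/\sqrt n+y|<\eta/2\}$ and $p_n=\P(\Gamma_n)=p_{D_K}(0,n)$. By Lemma \ref{lem:surv}, $\sum p_n=\infty$ and $\P(\Gamma_n')\ge cp_n$ for large $n$. If $B\in\Gamma_{n+k}$ then $\pi_nB\in\Gamma_k$, so $\P(\Gamma_n\cap\Gamma_{n+k})\le p_np_k$. The Kochen--Stone inequality \cite{KS} now gives
\[
\P(\Gamma_n'\text{ i.o.})\ge\limsup_{N\to\infty}
\frac{\bigl(\sum_{n\le N}\P(\Gamma_n')\bigr)^2}{\sum_{n,l\le N}\P(\Gamma_n'\cap\Gamma_l')}\ge\frac{c^2}2 .
\]
Let $H$ be the event that $\Gamma_n$ occurs infinitely often and that, along those $n$, $\liminf|B_n/\sqrt n+y|\le\eta/2$. We have shown that $\P(H)>0$. Moreover $B\in H$ implies $\pi_1B\in H$. By ergodicity $\P(H)=1$, which proves the claim.

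\emph{Step 3: concatenation.} Take independent Brownian motions $B^k$, and let $T_k=1$ for $k\ge0$. Let $k\ge0$ and suppose that $T_{-1},\dots,T_{-k}$ have been defined. They determine $z_k=(-S_{-k},X_{S_{-k}})$. Choose $r_k$ such that $\P(|z_k|>r_k)\le2^{-k}$ and $K_k=V\cap\{|z|\le r_k\}$ is nonempty. Then choose $n_k\ge1$ such that
\[
|z|\le r_k,\quad n\ge n_k,\quad|x-y\sqrt n|<\eta\sqrt n\quad\Longrightarrow\quad z+(n,x)\in V .
\]
Let $T_{-k-1}$ be the least $n\ge n_k$ for which $B^{-k-1}$ satisfies \eqref{eq:good} with $K=K_k$. It is a finite stopping time by Step 2.

By the Borel--Cantelli lemma, a.s.\ $|z_k|\le r_k$ for all large $k$. For such $k$ we have $z_{k+1}\in V$. Hence $z_k\in K_k$ for all large $k$. In that case the part of the backward graph between $z_k$ and $z_{k+1}$ lies in $z_k+D_{K_k}\subset\cR$.
\end{proof}

\section{Conditions for a decomposable FBM to be 2BM}\label{sec:2BM}

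We use the notation of Definition \ref{def:dec}. We begin with two sufficient conditions. The first answers \cite[Problem 7.1]{BS}.

\begin{theorem}\label{thm:suff}
A decomposable FBM $X$ is 2BM if {\rm(i)} it is BBM, or if {\rm(ii)} $\sum_{k<0}\Var T_k<\infty$.
\end{theorem}

\begin{proof}
We may assume that $X_0=S_0=0$.

(i) For each $u\in[0,1]$, $\pi_uX$ is a Brownian motion independent of the negative half of $\theta_uX$. So $\mu_X=\mu^-\otimes W^+$ for some law $\mu^-$ of the negative half. Apply Theorem \ref{thm:char}(b), with $n=0$, to the FBM $\{X_{1-t}\}$. It shows that $\mu^-$ is absolutely continuous with respect to Wiener measure. Hence $\mu_X\ll W$, and Remark \ref{rem:th} applies.

(ii) Let $s_n=\E S_n$, $C=\sum_{k<0}\Var T_k$ and $r>0$. Then $\P(|S_n-s_n|>r)\le C/r^2$ for $n\le0$, and in particular $s_n\to-\infty$. Given $A\in\cG_l$, choose $n$ with $-s_n-r\ge l$. On $\{|S_n-s_n|\le r\}$,
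\[
\int_0^11_A(\theta_uX)\,du\le\int_{-s_n-r}^{-s_n+r+1}1_A(\theta_{S_n+v}X)\,dv .
\]
Thus $\mu_X(A)\le C/r^2+(2r+1)W(A)$. By Remark \ref{rem:approx} this holds for all Borel $A$. Since $r$ is arbitrary, $\mu_X\ll W$.
\end{proof}

The next theorem shows that square summability in (ii) is sharp. Let
\[
\varphi(w)=\int_0^{1/2}1\{w(u+\tfrac12)>w(u)\}\,du\ \in[0,\tfrac12].
\]
This functional depends only on $w|_{[0,1]}$, and $s\mapsto\varphi(\theta_sw)$ is $1$-Lipschitz for every $w$. Under Wiener measure it takes both values $0$ and $\frac12$ with positive probability, so its variance $\sigma^2$ is positive.

\begin{theorem}\label{thm:bounded}
Let $\eps_k\in[0,1]$ for $k\ge1$.

{\rm(i)} If $\sum\eps_k^2<\infty$, every decomposable FBM with $|T_{-k}-2|\le\eps_k$ for all $k\ge1$ is 2BM.

{\rm(ii)} If $\sum\eps_k^2=\infty$, there are deterministic signs $\xi_k\in\{-1,1\}$ such that the decomposable FBM with
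\[
T_{-k}=2+\xi_k\eps_k\varphi(B^{-k})\quad(k\ge1),\qquad T_k=2\quad(k\ge0),
\]
is neither 2BM nor BBM.
\end{theorem}

A constant sequence $\eps_k$ answers \cite[Problem 7.7]{BS}. The idea is to run the stopping rules from all starting times along one path. This gives a monotone flow in which trajectories cluster, as in one-dimensional stochastic flows \cite{Harris}. The origin of $X$ tends to receive a large cluster, whereas a typical time of a Brownian path does not.

\begin{proof}
Part (i) follows from Theorem \ref{thm:suff}(ii). In (ii), $T_{-k}\ge1$, so $T_{-k}$ is a stopping time. By Theorem \ref{thm:suff}(i) and Remark \ref{rem:th}, it suffices to find $\xi$ for which the resulting process $X^\xi$ has $\mu_{X^\xi}\not\ll W$.

\emph{Step 1: the flow.} The maps $\Phi_k^w(s)=s+2+\xi_k\eps_k\varphi(\theta_sw)$ are nondecreasing. Put $\Psi_n^w=\Phi_1^w\circ\dots\circ\Phi_n^w$, and let $M_n(\xi,w)$ be the Lebesgue measure of $\{s:\Psi_n^w(s)\in[-1,2]\}$. We have
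\begin{equation}\label{eq:equiv}
\Psi_n^{\theta_uw}(s)=\Psi_n^w(s+u)-u .
\end{equation}
By the stationarity of $W$, for every $\xi$,
\begin{equation}\label{eq:mass}
\E_WM_n=\int_\R W\bigl(s+\Psi_n^w(0)\in[-1,2]\bigr)\,ds=3 .
\end{equation}

\emph{Step 2: clustering.} Now let the $\xi_k$ be i.i.d.\ fair signs, independent of the Brownian motions $B^k$, and write $X=X^\xi$. Fix $d>1$ and $n$. Given $\xi$, the process $B=\pi_{S_{-n}}X$ is a Brownian motion. Hence $B$ is independent of $\xi$. Define
\[
a_0=0,\quad b_0=d,\quad a_{j+1}=\Phi_{n-j}^B(a_j),\quad b_{j+1}=\Phi_{n-j}^B(b_j),\qquad0\le j<n .
\]
Then $a_j=S_{j-n}-S_{-n}$. The gap $\Delta_j=b_j-a_j$ is nonnegative, and
\[
\Delta_{j+1}-\Delta_j=\xi_{n-j}\eps_{n-j}G_j,\qquad G_j=\varphi(\pi_{b_j}B)-\varphi(\pi_{a_j}B).
\]
So $\Delta_j$ is a martingale for the filtration $\sigma(B,\xi_n,\dots,\xi_{n-j+1})$. Let
\[
\rho=n\wedge\min\{j:\Delta_j\notin(1,8d)\}.
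\]

Condition on $\xi$. Then $b_j$ is a stopping time of $B$, and $\{\rho>j\}$ is determined by the path up to time $b_j$. On that event $a_j+1<b_j$, so $\varphi(\pi_{a_j}B)$ is determined by it as well. The strong Markov property at $b_j$ gives $\E[G_j^2;\rho>j]\ge\sigma^2\P(\rho>j)$. By orthogonality of martingale increments,
\[
(8d+1)^2\ge\E(\Delta_\rho-d)^2=\sum_{j<n}\eps_{n-j}^2\,\E[G_j^2;\rho>j]
\ge\sigma^2\,\P(\rho=n)\sum_{k\le n}\eps_k^2 .
\]
We can therefore choose $n=n(d)$ with $\P(\rho=n)\le1/8$. Since $\E\Delta_\rho=d$, also $\P(\Delta_\rho\ge8d)\le1/8$. Thus $\P(\Delta_\rho\le1)\ge3/4$. Optional stopping and Markov's inequality now give $\P(\Delta_n\le2)\ge3/8$.

\emph{Step 3: conclusion.} If $\Delta_n\le2$, then $\Psi_n^X$ maps $[S_{-n},S_{-n}+d]$ into $[0,2]$. By \eqref{eq:equiv}, $M_n(\xi,\theta_uX)\ge d$ for all $u\in[0,1]$. So the set $\{M_n\ge d\}$ has measure at least $3/8$ under $\P(d\xi)\mu_{X^\xi}(dw)$. By \eqref{eq:mass} it has measure at most $3/d$ under $\P(d\xi)W(dw)$. As $d$ is arbitrary, the first measure is not absolutely continuous with respect to the second. By Fubini's theorem, $\mu_{X^\xi}\not\ll W$ for some $\xi$.
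\end{proof}

\section{An FBM and BBM with independent halves that is not a 2BM}\label{sec:halves}

In Theorem \ref{thm:suff}(i), decomposability cannot be weakened to independence of the past and the future. The next result shows this and gives negative answers to \cite[Problems 7.2 and 7.3]{BS}. (The hypotheses weaken from Problem 7.1 to Problem 7.3, so the implications stated after those problems in the arXiv version of \cite{BS} should be read in the reverse order.)

\begin{theorem}
There is a process $X$ that is FBM and BBM but not 2BM, and for which $\{X_t,\,t\ge0\}$ and $\{X_{-t},\,t\ge0\}$ are independent and identically distributed.
\end{theorem}

As in \cite[Thm.~6.1]{BS}, distant increments will be made to match. Here each half of the path repeats, far from the origin, signs read at small scales near the origin. After $n$ scales there are about $3^n$ distinguishable origins in a unit interval. This is enough to account for a one-sided coincidence of probability $2^{-n}$, but not for a two-sided one of probability $4^{-n}$.

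\begin{proof}
For $k\ge1$ let
\[
\alpha_k(w)=\sgn\bigl(w(3^{1-k})-w(3^{-k})\bigr),\qquad
\beta_k(w)=\sgn\bigl(w(4^k+1)-w(4^k)\bigr).
\]
Put $H_n=\{\alpha_k=\beta_k\ \forall k\le n\}$ and $H_n^-=\{w:w(-\,\cdot)\in H_n\}$. The $k$-th \emph{right correction} of a path multiplies its increments on $[4^k,4^k+1]$ by $\alpha_k\beta_k$. The $k$-th \emph{left correction} does the same to $w(-\,\cdot)$. Let $X$ be obtained from a path with law $W$ by making all corrections. Its halves are i.i.d., and a.s.\ $X\in H_n\cap H_n^-$ for every $n$.

Let $\nu_{l,n}$ be the law obtained by making only the first $l$ left and the first $n$ right corrections, and let $\mu_{l,n}$ be the corresponding smoothed law. For finite $l$ and $n$,
\[
d\nu_{0,n}/dW=2^n1_{H_n},\qquad \nu_{l,\infty}\le2^l\nu_{0,\infty}.
\]

\emph{Step 1: $\mu_{0,\infty}\ll W$.} We use the usual second moment method for exceptional times. The density of $\mu_{0,n}$ is $g_n(w)=2^n\int_{-1}^01_{H_n}(\theta_uw)\,du$. Let $-1\le u<v\le0$ and $3^{-j}<v-u\le3^{1-j}$. The signs $\alpha_k(\theta_uw)$, $j<k\le n$, and $\alpha_k(\theta_vw)$, $k\le n$, come from non-overlapping subintervals of $[-1,1]$. All the signs $\beta_k(\theta_uw)$ and $\beta_k(\theta_vw)$ depend on increments after time $3$. Hence
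\[
W(\theta_uw\in H_n,\ \theta_vw\in H_n)\le2^{j-2n},\qquad
\E_Wg_n^2\le2\sum_{j\ge1}2^j3^{1-j}=12 .
\]
So $\mu_{0,n}(A)\le(12\,W(A))^{1/2}$. If $A$ depends on a bounded time interval, then $\mu_{0,\infty}(A)=\mu_{0,n}(A)$ for large $n$. By Remark \ref{rem:approx}, $\mu_{0,\infty}$ has a density $g$. Under $\mu_{0,\infty}$ the increments before time $-1$ are Brownian and independent of $\cG_1$. We may therefore take $g$ to be $\cG_1$-measurable and everywhere finite.

\emph{Step 2: $X$ is FBM and BBM.} Let $n\ge1$ and $l=\lfloor\log_4n\rfloor$. On $\cG_n$ we have $\mu_X=\mu_{l,\infty}\le2^l\mu_{0,\infty}$. So $\mu_X$ has a density $L_n\le\sqrt n\,g$ on $\cG_n$, and $\sum1/L_n=\infty$. By Theorem \ref{thm:char}, $X$ is FBM. By symmetry it is BBM.

\emph{Step 3: $X$ is not 2BM.} Let $N=\lceil3.5^n\rceil$ and
\[
A_n=\bigcup_{i=0}^N\{w:\theta_{-i/N}w\in H_n\cap H_n^-\}.
\]
Then $W(A_n)\le(N+1)4^{-n}\to0$, while
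\[
\mu_X(A_n)\ge\inf_{0\le h\le1/N}\P(\theta_hX\in H_n\cap H_n^-).
\]
Membership of $X$ in $H_n\cap H_n^-$ is decided by the signs of $4n$ increments. Each has the absolute value of a centered normal variable with variance at least $3^{-n}$. So each is at most $3.2^{-n/2}$ in absolute value with probability at most $(3/3.2)^{n/2}$.

For $0\le h\le1/N$, $|X_{t+h}-X_t|$ is bounded by a sum of two absolute Brownian increments over intervals of length at most $h$. Its mean is thus at most $2\cdot3.5^{-n/2}$. By Markov's inequality, the probability that a shift by $h$ changes any of the $4n$ signs is at most
\[
4n\bigl((3/3.2)^{n/2}+4(3.2/3.5)^{n/2}\bigr)\longrightarrow0 .
\]
Hence $\mu_X(A_n)\to1$, and $X$ is not 2BM by Remark \ref{rem:th}.
\end{proof}

\section{Open problems}\label{sec:open}

The results above leave the following questions unanswered.

\begin{problem}
For which wide sets can the process in Theorem \ref{thm:shape}(i) be chosen decomposable?
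\end{problem}

\begin{problem}
For which regions in Theorem \ref{thm:test}(ii) can the pieces be chosen identically distributed?
\end{problem}

\begin{problem}
The signs in Theorem \ref{thm:bounded}(ii) are found by averaging. Give an explicit sequence that works for constant $\eps_k$.
\end{problem}

\end{document}
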